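# Pinned localized structures at every detuning in a Kerr cavity with negative diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian beam injected into a bistable Kerr cavity with negative diffraction creates a bright plateau bounded by pinned fronts. Its analytical description has rested on a formal one-dimensional reduction near the onset of bistability. We treat the stationary states of the full Lugiato–Lefever equation, at every bistable detuning and in every dimension. One quadrature of the field obeys a scalar differential inequality, which yields an explicit equal-area threshold above which no front can rest. We prove that every sufficiently broad beam whose peak exceeds this threshold supports a plateau, and we confine its edge between two explicit contours of the beam. For detunings up to 17, the plateau coexists with two other states over an explicit range of peak amplitudes. Near the onset of bistability the threshold locates the edge with a controlled error.

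## 1. Introduction

Localized structures are bright or dark domains that persist on a uniform background in driven dissipative systems. In Kerr resonators they are described by the Lugiato–Lefever (LL) equation [1], and they serve as optical bits and as sources of frequency combs [2]. When diffraction is negative, or dispersion is normal, they are built from fronts joining the two outer branches of the hysteresis cycle [3,4].

Such a front generally moves, and it rests at a pump value called the Maxwell point. In a scalar gradient system this point follows from an equal-area rule, and a bell-shaped beam stops the front where the local pump crosses it [5]. The LL equation has neither a gradient structure nor a comparison principle, so this argument does not apply to it directly.

Odent, Tlidi, Clerc and Louvergneaux [6] observed such pinning in a liquid-crystal cavity. They reduced the LL equation to a scalar model near the critical detuning $\sqrt3$ and obtained the position and trajectory of the front in one dimension. Pinning was later studied in pulse-driven resonators [7]. Wang et al. [8] gave a formal series for the Maxwell point near $\sqrt3$ and a variational estimate at intermediate detuning. Mathematical work covers a priori bounds and continuation on a ring [9,10], pinning by weak potentials [11], pulses near the conservative limit [12], and localized solutions in two dimensions [13]. To our knowledge, no earlier theorem decides which branch the field follows in the bistable part of a beam.

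In this paper we prove the existence of the pinned structure, and bound its size, without assuming nascent bistability or one dimension. The main new ingredients are the identity (4) and the Liouville theorem drawn from it. We combine them with three classical tools: the maximum principle along supporting lines [14], the sliding method [15], and Leray–Schauder degree. The results concern stationary states. We prove neither dynamical stability nor a law for the trajectory.

Section 2 introduces the model and the equal-area rule. Section 3 contains the results at arbitrary detuning. Section 4 treats the limit of nascent bistability, and Section 5 concludes.

## 2. Model

### 2.1 Model equation

Without noise, and with the diffraction length as unit, the model of [6] is

$$\partial_tE=F(x)-(1+i\Delta)E+i|E|^2E-i\nabla^2E,\qquad F(x)=E_0\exp\Big(-\sum_{j=1}^d x_j^2/w_j^2\Big).\tag{1}$$

Set $\psi=\bar E=u+iv$. A *state* is a bounded $C^2$ solution on $\mathbb R^d$ of the stationary equation

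$$\nabla^2\psi=N(\psi):=(|\psi|^2-\Delta-i)\psi+iF.\tag{2}$$

For constant $F$, homogeneous states have intensity $\rho$ given by

$$F^2=\rho\,[1+(\Delta-\rho)^2].\tag{3}$$

For $\Delta>\sqrt3$ this curve has folds at $F_-<F_+$. The lower branch $\psi_-(F)$ exists for $F<F_+$ and the upper branch $\psi_+(F)$ for $F>F_-$. The lower branch is free of modulational instability for $F<F_T$, where $F_T=F_+$ if $\Delta\le2$ and $F_T^2=1+(\Delta-1)^2$ if $\Delta>2$.

We also use other Lipschitz pumps with $0\le F\le M$. By interior elliptic estimates, translates of uniformly bounded states converge in $C^2_{\rm loc}$, along a subsequence, to a state for the limiting pump. We may therefore assume that suprema are attained. Since

$$\tfrac12\nabla^2|\psi|^2\ge|\psi|^2(|\psi|^2-\Delta)-M|\psi|,$$

all states obey a bound depending only on $\Delta$ and $M$.

### 2.2 Derivation of an equal-area rule

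Write $\psi=(X+iY)e^{i\gamma}$ and $\langle p,q\rangle=\mathrm{Re}(\bar pq)$. Then $\langle e^{i\gamma},N\rangle=(X^2+Y^2-\Delta)X+Y+F\sin\gamma$. Completing the square in $Y$ gives, for $X>0$,

$$\langle e^{i\gamma},N\rangle=F\sin\gamma-S(X)+X\Big(Y+\frac1{2X}\Big)^2,\qquad S(X)=\Delta X-X^3+\frac1{4X}.\tag{4}$$

For $\gamma=\pi/2$ we obtain, wherever $v>0$,

$$\nabla^2v=F-S(v)+v\Big(u-\frac1{2v}\Big)^2\ \ge\ F-S(v).\tag{5}$$

The function $S$ decreases on $(0,X_-)$, increases on $(X_-,X_+)$ and decreases afterwards, where $X_\pm^2=(\Delta\pm\sqrt{\Delta^2-3})/6$. The point $v=X_\pm$, $u=1/(2v)$ solves $N=0$ for $F=S(X_\pm)$, and the gradient of $\mathrm{Im}\,N$ vanishes there. These points are thus the folds: $S(X_\pm)=F_\pm$.

For $F_-<F<F_+$, the equation $S=F$ has three positive roots $z_1<z_2<z_3$. The integral $\int_{z_1}^{z_3}(F-S)\,dX$ increases with $F$ from a negative to a positive value. We call its zero $F_{\rm eq}$.

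Put $z_{1,3}=\sqrt p\,e^{\mp\vartheta}$ with $\vartheta>0$. The vanishing of the integral and the conditions $S(z_1)=S(z_3)=F$ give

$$p^2=\frac{\sinh2\vartheta-2\vartheta}{16\sinh^3\vartheta\cosh\vartheta},\qquad
\Delta=p(4\cosh^2\vartheta-1)+\frac1{4p},\qquad
F_{\rm eq}=2\sqrt p\,\cosh\vartheta\Big(p+\frac1{4p}\Big).\tag{6}$$

A second estimate is better at large detuning. Let $F_R$ be the pump at which the upper branch has $\rho=6\Delta/5$. Our threshold is

$$F_*=\min(F_{\rm eq},F_R),\qquad F_R^2=\frac{6\Delta}5\Big(1+\frac{\Delta^2}{25}\Big).\tag{7}$$

It satisfies $F_-<F_*<F_+$ for every $\Delta>\sqrt3$.

## 3. Analytical results

### 3.1 States under a plane-wave pump

In Sections 3.1 and 3.2 the pump is constant. Let $K$ be the closure of the range of a state. Suppose that $\langle n,\cdot\rangle$ is maximal on $K$ at $z$. A limit of translates attains the value $z$, so the maximum principle gives

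$$\langle n,N(z)\rangle\le0.\tag{8}$$

By (4), the continuous function $h(\gamma)=\max_K\langle e^{i\gamma},\cdot\rangle$ satisfies

$$S(h(\gamma))\ge F\sin\gamma\quad\text{whenever }h(\gamma)>0.\tag{9}$$

We also need coordinates centred on a homogeneous state $ae^{i\theta}$. Put $\rho=a^2$, $\delta=\Delta-\rho$, and

$$\psi=e^{i\theta}(a+\zeta),\qquad \zeta=Re^{i\varphi},\qquad s=R+2a\cos\varphi.$$

Then (2) becomes $\nabla^2\zeta=G\zeta$, with

$$G=s(s-a\cos\varphi)-\delta-i(1+as\sin\varphi).$$

For real $\lambda$ define

$$H_\lambda=\mathrm{Re}\,G-\lambda\,\mathrm{Im}\,G=s^2-as(\cos\varphi-\lambda\sin\varphi)+\lambda-\delta.\tag{10}$$

**Proposition 1.**

- (a) If $0\le F<F_-$, the only state is $\psi_-$.
- (b) If $F>F_-$, then $\psi_+$ has $v<X_-$, and it is the only state with $v\le X_-$ everywhere. If $F>F_+$, it is the only state.
- (c) At the critical point $\Delta=\sqrt3$, $F=F_c:=2\sqrt2/3^{3/4}$, the only state is homogeneous.

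*Proof of (a).* Centre the coordinates on $\psi_-$. Minimizing (10) in $s$ gives $H_\lambda\ge\lambda-\delta-\rho(1+\lambda^2)/4$. For $\lambda=2/\rho$ this bound equals $(4-4\delta\rho-\rho^2)/(4\rho)$. It is positive, because $4\delta\rho+\rho^2-4$ is the discriminant of the two remaining roots of (3), which are not real. If $F=0$, take any $\lambda>\Delta$. In both cases

$$\nabla\cdot\mathrm{Re}[(1+i\lambda)\bar\zeta\nabla\zeta]=|\nabla\zeta|^2+R^2H_\lambda\ge c_0(|\nabla\zeta|^2+R^2),\qquad c_0>0.$$

Multiply by $e^{-\kappa|x|}$ and integrate by parts. For small $\kappa>0$, the left side is absorbed by the right side, so $\zeta=0$.

*Proof of (b) and (c).* Centre the coordinates on the upper or critical state. There $\rho\ge2\Delta/3\ge2/\sqrt3$, so

$$2\rho=\tau+1/\tau,\qquad \tau=\tan\beta\in(0,1/\sqrt3].$$

We have $d(F^2)/d\rho=(\tau-\delta)(1/\tau-\delta)$ and $\delta<1/\tau$. Hence $\tau>\delta$ in case (b), and $\tau=\delta$ in case (c).

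*Step 1: the range lies in a sector.* Take $\gamma_1=\theta+\pi/2-\beta$ and $\gamma_2=\theta+\beta$. In these two frames the homogeneous state has $2XY=-1$, with $X_1=\sqrt{\tau/2}$ and $X_2=1/\sqrt{2\tau}$. Therefore

$$S(X_j)=F\sin\gamma_j,\qquad S'(X_1)=\delta-\tau,\qquad S'(X_2)=\delta-1/\tau.$$

In case (c), $S$ is strictly decreasing, and (9) gives $h(\gamma_j)\le X_j$ for $j=1,2$.

In case (b), the inequalities $X_1^2\le X_-X_+=1/\sqrt{12}<X_2^2$ and the signs of $S'$ give $X_1<X_-$ and $X_2>X_+$. Thus (9) again gives $h(\gamma_2)\le X_2$.

For $\gamma_1$, consider the arc $\{\gamma:F\sin\gamma>F_-\}$, which contains both $\pi/2$ and $\gamma_1$. By (9), $h$ never equals $X_-$ on this arc. So $h(\pi/2)\le X_-$ implies $h(\gamma_1)<X_-$, and then (9) gives $h(\gamma_1)\le X_1$.

Applied in reverse to the constant state $\psi_+$, the same argument shows that it has $v<X_-$. If $F>F_+$, (9) forces $h(\pi/2)<X_-$ for every state.

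The two bounds $h(\gamma_j)\le X_j$ confine $\zeta$ to the convex sector

$$\pi-\beta\le\varphi\le3\pi/2+\beta.$$

*Step 2: a positive combination.* For $\varphi>\pi$ in the sector, $c=\cot\varphi$ satisfies $c\ge-\tau$. With $\lambda=4\tau+c$, (10) becomes

$$H_\lambda=(s+2a\tau\sin\varphi)^2+(\tau-\delta)+\frac{(c+\tau)\,[(c+\tau)^2+1-3\tau^2]}{1+c^2}.$$

Every term is nonnegative. They can all vanish only if $c=-\tau$ and $s=2a\cos\varphi$, that is, only if $R=0$.

Now let $0\le R\le\sup|\zeta|$ and $\pi-\beta\le\varphi\le\pi+\varphi_0$, with $\varphi_0>0$ small. On this compact set,

$$-\mathrm{Im}\,G=1+\rho\sin2\varphi+aR\sin\varphi\ge0.$$

Equality holds only at $R=0$, $\varphi=\pi-\beta$, where $\mathrm{Re}\,G=1/\tau-\delta>0$. Hence $H_\Lambda>0$ on this set for all large $\Lambda$. Fix such a $\Lambda\ge4\tau+\cot\varphi_0$.

Define $\lambda(\varphi)=\Lambda$ for $\varphi\le\pi$, and $\lambda(\varphi)=\min(\Lambda,4\tau+\cot\varphi)$ for $\varphi>\pi$. This function is Lipschitz and nonincreasing. Moreover, $H_{\lambda(\varphi)}>0$ in the sector whenever $0<R\le\sup|\zeta|$.

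*Step 3: a convex function.* Let $\Phi=Rk(\varphi)$, where $k=\exp(-\int\lambda\,d\varphi)$. Since $k''+k=k(\lambda^2-\lambda'+1)>0$ almost everywhere, $\Phi$ is convex on the sector. Suppose that its maximum over $K$ is attained at a point with $R>0$. By convexity, that point also maximizes the linear form given by the gradient of $\Phi$ there. But

$$\langle\nabla\Phi,G\zeta\rangle=kRH_\lambda>0,$$

which contradicts (8). Hence $\zeta=0$. ∎

### 3.2 Absence of motionless fronts above the threshold

Proposition 1 requires information on the whole space. The sliding method reduces this to a half-space.

**Lemma 2.** Let $V$ be one of the functions $v$, $-v$ or $R$ associated with a state, and let $m>\max(z,\sup V)$. Let $f$ be Lipschitz on $[z,m]$ and positive just to the right of $z$, with $\int_z^Xf>0$ for all $X\in(z,m]$. Assume that

- $\nabla^2V\ge f(V)$ wherever $V>z$;
- $\limsup_{x_1\to-\infty}V\le z$, uniformly in the other coordinates.

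Then $V\le z$ everywhere.

*Proof.* Suppose that $\sup V>z$. Choose a small $\eta>0$ with $z+\eta<\sup V$. Then choose $\kappa\in(0,f(z+\eta))$ so small that $\int_{z+\eta}^X(f-\kappa)>0$ on $(z+\eta,m]$. The solution of

$$U''=f(U)-\kappa,\qquad U(0)=z+\eta,\qquad U'(0)=0$$

increases to $m$ over a finite interval. Extend it by constants on both sides.

For very negative $t$ we have $U(x_1-t)\ge V$, whereas this fails for large positive $t$. At the largest admissible $t$, the infimum of $U(x_1-t)-V$ is zero. It is approached with $x_1$ bounded. After transverse translations it is attained, at a point where $z+\eta\le U<m$.

Both one-sided values of $U''$ at that point are smaller than $f(U)$. Hence $\nabla^2V<f(V)$ there, a contradiction. ∎

**Theorem 1.** Let $\Delta>\sqrt3$, $d\ge1$ and $F>F_*$. A state with $v\le X_-$ on a half-space is identically $\psi_+$.

*Proof.* Take the half-space to be $x_1<0$. Every limit of translates with $x_1\to-\infty$ has $v\le X_-$ everywhere, so it equals $\psi_+$ by Proposition 1. Thus $\psi\to\psi_+$ uniformly as $x_1\to-\infty$.

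Suppose first that $F>F_{\rm eq}$. Apply Lemma 2 with $V=v$, $f=F-S$, and $z=z_1$, the smallest positive root of $S=F$. The differential inequality is (5), and the integral condition follows from the definition of $F_{\rm eq}$. The state $\psi_+$ has $v\le z_1$, by (9) and Proposition 1(b). We obtain $v\le z_1<X_-$ everywhere, and Proposition 1(b) concludes.

Suppose next that $F>F_R$, so that $-\delta\ge a^2/6$ on the upper branch. Wherever $R>0$ we have $\nabla^2R\ge R\,\mathrm{Re}\,G$. Minimizing over $\varphi$ gives $\mathrm{Re}\,G\ge a^2q(R/a)$, where

$$q(t)=\begin{cases}\frac16-\frac{t^2}8,&t\le\frac43,\\[2pt] \frac16+(t-1)(t-2),&t\ge\frac43.\end{cases}$$

For $0<t\le4/3$, the integral $\int_0^t rq(r)\,dr$ equals $t^2/12-t^4/32>0$. For $t\ge4/3$ it equals

$$\frac{t^2}{12}+\frac{t^2(t-2)^2}4-\frac8{27}.$$

This expression is smallest at $t=(3+1/\sqrt3)/2$, where it exceeds $0.006$. Lemma 2 with $V=R$ and $z=0$ now gives $R=0$. ∎

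In particular, no motionless front and no dark soliton connected to the upper branch exists for $F>F_*$. Every Maxwell point of the LL equation therefore satisfies

$$F_-\le F_M\le F_*\le F_{\rm eq}.\tag{11}$$

### 3.3 Localized structures under a Gaussian pump

We first transfer these results to slowly varying pumps.

**Lemma 3.** Given $\Delta>\sqrt3$, $M$ and $\eta>0$, there are $L,\kappa>0$ with the following properties. They hold for every state whose pump satisfies $0\le F\le M$ and $|\nabla F|\le\kappa$.

- (i) Where $F\le F_--\eta$, we have $|\psi-\psi_-(F)|<\eta$. Where $F\ge F_++\eta$, we have $v<X_-$.
- (ii) Suppose that $F(x_0)\ge F_*+\eta$ and $v\le X_-$ on the ball $B(x_0,L)$. Then $v<X_-$ and $|\psi-\psi_+(F)|<\eta$ on $B(x_0,L+1)$.

*Proof.* Otherwise there are counterexamples with $L=n$ and $\kappa=n^{-2}$. Translate the offending point to the origin and pass to a limit, whose pump is constant. In case (i), the limit contradicts Proposition 1. In case (ii), the translated balls exhaust a set containing an open half-space, so the limit contradicts Theorem 1. ∎

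**Theorem 2.** Let $\Delta>\sqrt3$, $d\ge1$, $E_0>F_*$ and $0<\eta<E_0-F_*$. There are $L$ and $w_0$ such that the following hold whenever all $w_j\ge w_0$.

(a) There is a state that tends to zero at infinity and satisfies

$$|\psi-\psi_+(F)|<\eta\ \text{ where }F\ge F_*+\eta,\qquad |\psi-\psi_-(F)|<\eta\ \text{ where }F\le F_--\eta.\tag{12}$$

(b) Every state with $v\le X_-$ on one ball of radius $L$, centred in $\Omega=\{F\ge F_*+\eta\}$, satisfies (12). If $E_0>F_+$, every state satisfies (12).

(c) If $E_0<F_T$, there are at least two further states tending to zero at infinity. One of them is close to $\psi_-(F)$ everywhere.

*Proof.* We may decrease $\eta$. Apply Lemma 3 with $M=E_0+F_+$ and with $\eta/2$ in place of $\eta$. Since $|\nabla F|\le E_0/\min_j w_j$, its gradient condition holds for large $w_0$. Every state tends to zero at infinity, by passage to a limit and Proposition 1(a) with $F=0$.

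*Part (b).* Lemma 3(ii) lets us move the centre of the ball through the connected set $\Omega$ in steps of length at most one. This gives the first inequality in (12), and Lemma 3(i) gives the second. If $E_0>F_+$, Lemma 3(i) supplies an initial ball at the origin.

*Part (a).* Let $\Omega_L$ be the closed $L$-neighbourhood of $\Omega$, and put $F_n=(F-1/n)_+$. Regard $F_n$ as a pump on a torus whose cell contains $\Omega_L$ and the support of $F_n$. States on the torus are fixed points of the compact map

$$\psi\mapsto(1-\nabla^2)^{-1}\big(\psi-N(\psi)\big)$$

on continuous functions. For pumps between $0$ and $M$, they all lie inside one ball $\mathcal B$. The degree $D$ on $\mathcal B$ is therefore independent of the pump. At zero pump the only state is $0$, and the linearization $-\nabla^2-\Delta-i$ is invertible. Hence $D=\pm1$.

Consider the open set

$$\mathcal U=\{\psi\in\mathcal B:\ v<X_-\text{ on }\Omega_L\}$$

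and the pumps $(1-t)F_n+tM$, $0\le t\le1$. For large $n$ they are all at least $F_*+\eta/2$ on $\Omega$, and their gradients are at most $\kappa$. By Lemma 3(ii), no state lies on $\partial\mathcal U$.

At $t=1$ the only state is $\psi_+(M)$, and it lies in $\mathcal U$. The degree on $\mathcal U$ is thus $D$, so there is a state in $\mathcal U$ at $t=0$. Letting $n\to\infty$ gives a state on $\mathbb R^d$ with $v\le X_-$ on $\Omega_L$. Part (b) applies to it.

*Part (c).* On the lower branch, the symbol of the linearization of (2) has determinant

$$(|k|^2+2\rho-\Delta)^2+1-\rho^2.$$

For pumps in $[0,E_0]$ it is positive for every wave vector $k$. The inverse therefore has an integrable kernel, with a uniform bound. For a constant pump, any state near $\psi_-$ then satisfies $\|\zeta\|_\infty\le C\|\zeta\|_\infty^2$. So there is $\eta_0>0$ such that $\psi_-$ is the only state within distance $\eta_0$ of itself.

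Passing to limits as in Lemma 3, we obtain the following for large $w_0$: a state within $\eta_0$ of $\psi_-(tF_n)$ is within $\eta_0/2$ of it, for all $t\in[0,1]$. The homotopy to $t=0$ shows that the degree on

$$\mathcal V=\{\|\psi-\psi_-(F_n)\|_\infty<\eta_0\}$$

is $D$.

By Proposition 1(b), $\psi_-(E_0)$ has $v>X_-$. Thus $\mathcal U$ and $\mathcal V$ are disjoint if $\eta_0$ is small. The degree on the rest of $\mathcal B$ is $-D\ne0$, which gives a third state.

Take $\eta\le\eta_0$. The third state has $v\ge X_-$ somewhere in $\Omega_L$. It is also at distance at least $\eta_0$ from $\psi_-(F_n)$ at some point, which lies in the bounded set $\{F\ge F_--\eta\}$ by Lemma 3(i). Both properties survive as $n\to\infty$, so the three limiting states are distinct. ∎

Along the $j$-th axis, the whole transition between the branches therefore lies in

$$w_j\sqrt{\ln\frac{E_0}{F_*+\eta}}\ \le\ |x_j|\ \le\ w_j\sqrt{\ln\frac{E_0}{F_--\eta}}.\tag{13}$$

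The ratios of the waists are unrestricted, so elongated beams are included.

### 3.4 Range of hysteresis

The interval $F_*<E_0<F_T$ in Theorem 2(c) is nonempty for all $\sqrt3<\Delta\le17$. We check three ranges.

- For $\Delta\le2$, we have $F_{\rm eq}<F_+=F_T$.
- For $2\le\Delta\le3$, differentiating the equal-area rule gives $dF_{\rm eq}/d\Delta=(z_1+z_3)/2$. Since $\sinh2\vartheta-2\vartheta=4\int_0^\vartheta\sinh^2$, (6) gives $p<1/2$. Hence $(z_1+z_3)^2=\Delta+p-1/(4p)<\Delta$. On the other hand, $dF_T/d\Delta\ge\sqrt\Delta/2$, this being equivalent to $(\Delta-2)(\Delta^2-4\Delta+2)\le0$. So $F_{\rm eq}<F_T$ persists.
- For $3\le\Delta\le17$, consider the cubic $F_T^2-F_R^2=2-3.2\Delta+\Delta^2-0.048\Delta^3$. Its signs at $0,1,3,17,18$ are $+,-,+,+,-$, so it is positive on $[3,17]$.

Evaluating (3) and (6) gives the following rounded values.

| $\Delta$ | $F_-$ | $F_*$ | $F_T$ | $F_+$ |
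|---|---|---|---|---|
| 2 | 1.36 | 1.39 | 1.41 | 1.41 |
| 3 | 1.71 | 2.03 | 2.24 | 2.26 |

## 4. Nascent bistability

We now show that the equal-area rule becomes sharp in the regime of [6]. Put $\Delta=\sqrt3+\varepsilon^2$, $X_c=12^{-1/4}$ and $\xi=v-X_c$. Then

$$S(v)=F_c+\varepsilon^2X_c+\varepsilon^2\xi-4\xi^3+O(\xi^4).\tag{14}$$

The bistable interval has width of order $\varepsilon^3$, the jump between the branches has order $\varepsilon$, and $F_*=F_{\rm eq}$. Constants in this section depend only on $d$.

Consider any state with constant pump $F\in[F_--\varepsilon^3,F_{\rm eq}]$. Let

$$y=u-\frac1{2v},\qquad A=\|\xi\|_\infty,\qquad B=\|y\|_\infty.$$

By compactness and Proposition 1(c), $A$ and $B$ tend to zero uniformly as $\varepsilon\to0$. Equation (2) gives

$$\nabla^2y=\Big(\frac2{\sqrt3}+o(1)\Big)y+\frac{F-S(v)}{v^2}+\Big(v+\frac1{4v^3}-\frac F{2v^2}\Big)-\frac{|\nabla v|^2}{v^3}.$$

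At $F=F_c$, the second bracket has a double zero at $v=X_c$. It is therefore $O(A^2+\varepsilon^2)$. Interpolation and (5) give

$$\|\nabla v\|_\infty^2\le CA\,\|\nabla^2v\|_\infty\le CA(A^3+\varepsilon^2+B^2).$$

The maximum principle for $y$ then yields $B\le C(A^2+\varepsilon^2)$.

Evaluating (5) and (14) at the supremum and infimum of $v$ gives $A^3\le C(A^4+\varepsilon^2A+\varepsilon^3)$. Hence $A\le C\varepsilon$ and $B\le C\varepsilon^2$, and (5) becomes two-sided:

$$F-S(v)\le\nabla^2v\le F'-S(v),\qquad F'=F+C_1\varepsilon^4.\tag{15}$$

**Theorem 3.** There are $\varepsilon_0,C>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$, $E_0>F_{\rm eq}$, and let all $w_j$ be sufficiently large. Then every state satisfies $v>X_+$ and $|\psi-\psi_-(F)|\le C\varepsilon^2$ wherever

$$F_--\varepsilon^3\le F\le F_{\rm eq}-C\varepsilon^4.$$

*Proof.* First let the pump be constant and in this range, with $C\ge2C_1$. Then $F'<F_{\rm eq}$. Write $z_3(F)$ for the largest root of $S=F$, and suppose that $v\ge X_+$ on a half-space.

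For limits of translates receding into that half-space, (15) gives $S(\inf v)\le F'$, and hence $\inf v\ge z_3(F')$. Apply Lemma 2 with $V=-v$, $z=-z_3(F')$ and $f(V)=S(-V)-F'$. Its integral condition holds because $F'<F_{\rm eq}$. Together with (9), this gives

$$X_+<z_3(F')\le v\le z_3(F)\quad\text{everywhere}.\tag{16}$$

By (14), $|S'|\ge\varepsilon^2$ on this interval, so its length is $O(\varepsilon^2)$.

The state $\psi_-$ also satisfies (16). Indeed, (15) gives $S(v)\le F'$ along the lower branch. This forces $v>X_+$ at $F=F_--\varepsilon^3$, and prevents $v$ from reaching $X_+$ as $F$ increases through the range. Since also $B\le C\varepsilon^2$, we obtain $|\psi-\psi_-|\le C\varepsilon^2$.

For the Gaussian pump, argue as in Lemma 3(ii). If $v\ge X_+$ on a large ball centred in the stated region, then both conclusions hold on the ball of radius larger by one, after enlarging $C$. Lemma 3(i), with small $\eta$, provides initial balls on the contour $F=F_--\varepsilon^3$. Moving them inward covers the region. ∎

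Take $\eta=\varepsilon^4$ in Theorem 2. In every dimension, the edge of the plateau then lies at

$$|x_j|=w_j\sqrt{\ln(E_0/F_{\rm eq})+O(\varepsilon^4)}.\tag{17}$$

This is the pinning law of [6], now proved for the full equation with an error estimate.

As a check, expanding the equal-area rule gives

$$F_{\rm eq}^2/F_c^2=1+\tfrac{\sqrt3}2\varepsilon^2+\tfrac3{10}\varepsilon^4+\dots$$

The formal series for the Maxwell point in [8] has the same first two terms, followed by $-\tfrac3{20}\varepsilon^4$. This agrees with (11) and indicates that the order of the error in (17) is optimal.

## 5. Conclusion

We have proved that a broad Gaussian beam with peak above $F_*$ supports a pinned bright structure in the full LL equation, at every detuning $\Delta>\sqrt3$ and in every dimension. Its edge lies between the explicit contours (13). For $\Delta\le17$ and $F_*<E_0<F_T$, it coexists with a dark state and a third state. The threshold also bounds every Maxwell point, and it is asymptotically exact at the onset of bistability.

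Away from that onset, the edge is bracketed rather than located exactly, and the bracket widens with detuning. At $\Delta=3$, for instance, our existence result starts at $E_0\approx2.03$, above the value $1.9$ simulated in [6]. Dynamical stability and the motion of the fronts are not established here.

The proofs use the shape of the beam only through its small gradient, its decay and the connectedness of its level regions. They therefore apply to other broad single-humped beams and, for $d=1$, to long synchronous pump pulses in normally dispersive resonators.
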